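\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
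\newcommand{\weak}{\rightsquigarrow}
\newcommand{\pconv}{\overset{\PP}{\longrightarrow}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Multiplier bootstraps for the empirical copula process\\ under summable strong mixing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For stationary multivariate time series, the sequential empirical process and the sequential empirical copula process are shown to converge weakly as soon as the strong mixing coefficients are summable. No weaker condition on the mixing rate suffices. The multiplier sequences which give a consistent bootstrap for all such series are characterized by three laws of large numbers. It follows that the tapered block multiplier technique and the moving block bootstrap are valid in every dimension, for every block length which tends to infinity and is of smaller order than the sample size. Tests for a constant copula are treated under the same conditions. The main tool is a maximal inequality for weighted empirical processes which contains no logarithmic factor.
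\end{abstract}

\section{Introduction}

Nonparametric inference on the dependence structure of a multivariate time series usually rests on the empirical copula. Its limit law involves the serial dependence at all lags, so confidence bands and tests have to be calibrated by resampling. B\"ucher and Ruppert \cite{BR13} extended the multiplier method of \cite{RS09} to this setting by means of the serially dependent multipliers of B\"uhlmann \cite{Buh93}; see also \cite{Shao10}. Their main result \cite[Theorem 3]{BR13} proves consistency for $d$-variate series whose strong mixing coefficients satisfy
\[
\sum_{r\ge1}(r+1)^c\sqrt{\alpha(r)}<\infty,\qquad c=\max\{8d+12,\fl{2/\eps}+1\},
\]
when the block length is $\ell_n=O(n^{1/2-\eps})$ and all moments of the multipliers are bounded.

The strongest subsequent result under strong mixing that we know of is due to B\"ucher and Kojadinovic \cite{BK16}. It covers sequential processes and lowers the mixing requirement to $\alpha(r)=O(r^{-a})$ with $a>3+3d/2$, but keeps the restrictions on the block length and the moments. Related multiplier methods are studied in \cite{DLLN15,PN25} under the more restrictive notion of absolute regularity. Even without resampling, the best available condition for weak convergence of the empirical process appears to be $\alpha(r)=O(r^{-a})$ with $a>1$. It is due to Rio \cite[Chapter 7]{Rio00}, and was carried over to the sequential process in \cite{Buc15}. By contrast, summable coefficients are known to be enough for a single bounded function \cite{Ibr62}, and for the empirical process under absolute regularity \cite{Rio98}.

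The present paper closes these gaps. We assume only that $\sum_r\alpha(r)<\infty$ and obtain the following.
\begin{enumerate}
\item The sequential empirical process converges weakly in every dimension (Theorem~\ref{th:clt}). The conclusion can fail under any prescribed non-summable rate (Proposition~\ref{pr:sharp}).
\item Three conditions on the multipliers are necessary and sufficient for the bootstrap to be consistent for all such series (Theorem~\ref{th:main}). They involve no moments and no finite dependence range. For the multipliers of \cite{BK16} they hold whenever $\ell_n\to\infty$ and $\ell_n=o(n)$.
\item The result transfers to the rank-based processes, with ties allowed (Theorem~\ref{th:rank}), to the moving block bootstrap (Corollary~\ref{co:block}) and to change point tests (Proposition~\ref{pr:test}).
\end{enumerate}

Several ingredients of the proofs are borrowed. Chaining with adaptive truncation is the method of Ossiander \cite{Oss87}, and it was combined with blocking under absolute regularity in \cite{DMR95}. Random signs are used to sum covariances over a partition as in \cite[Chapter 7]{Rio00}. The dimension-free covariance inequality for Hilbert space valued variables, a consequence of Grothendieck's inequality, goes back to Dehling and Philipp \cite{DP82}. The new step lies in their combination. After truncation, the increments of a block at a fixed resolution form a vector with bounded $\ell^1$-norm and small $\ell^\infty$-norm, hence with small Euclidean norm. The Hilbert space inequality then decouples all increments at once, at a cost which is summable over the resolutions. This replaces the coupling that is available under absolute regularity.

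Section~\ref{sec:inf} contains the limit theorems and the resampling results. Tests for a constant copula are considered in Section~\ref{sec:test}, and Section~\ref{sec:concl} concludes. The proofs are collected in Appendix~\ref{app}.

\section{Nonparametric inference under summable mixing coefficients}\label{sec:inf}

\subsection{Asymptotic theory}

Let $(\bX_j)_{j\in\Z}$ be a strictly stationary process in $\R^d$ with continuous marginal distribution functions $F_1,\dots,F_d$ and copula $C$. Put $\bU_j=(F_1(X_{j,1}),\dots,F_d(X_{j,d}))$. For $r\ge1$ let
\[
\alpha(r)=\sup\big\{|\PP(A\cap B)-\PP(A)\PP(B)|: A\in\sigma(\bX_j,j\le0),\ B\in\sigma(\bX_j,j\ge r)\big\},
\]
and set $\alpha(0)=1/4$. Our only assumption on the serial dependence is
\begin{equation}\label{S}
\mathsf A:=\sum_{r\ge0}\alpha(r)<\infty. \tag{S}
\end{equation}
Write $Z_j(\bu)=\one\{\bU_j\le\bu\}-C(\bu)$ and $\gamma_r(\bu,\bv)=\Cov(Z_0(\bu),Z_r(\bv))$. The arrow $\weak$ denotes weak convergence in the sense of \cite{VW96}, and spaces $\ell^\infty(\cdot)$ carry the uniform norm.

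For deterministic weights $w\in\R^n$ and $0\le h\le n$, define $S^w_h(\bu)=\sum_{j=1}^h w_jZ_j(\bu)$ and
\[
\Omega_\delta(w)=\sup\Big\{|S^w_{h'}(\bu)-S^w_h(\bv)|:\ h\le h',\ \sum_{h<j\le h'}w_j^2\le\delta,\ \|\bu-\bv\|_\infty<\delta\Big\}.
\]
The following result underlies the whole paper.

\begin{theorem}\label{th:max}
Assume \eqref{S}.
\begin{enumerate}
\item[(i)] There is a constant $K$, depending only on $d$ and $\mathsf A$, such that for all $n$ and all $w\in\R^n$,
\[
\EE\max_{h\le n}\sup_{\bu\in[0,1]^d}|S^w_h(\bu)|\le K\|w\|_2 .
\]
\item[(ii)] For every $\eps>0$ there is $\delta>0$ such that $\EE\,\Omega_\delta(w)\le\eps$ for all $n$ and all $w\in\R^n$ with $\|w\|_2\le1$ and $\|w\|_\infty\le\delta$.
\end{enumerate}
\end{theorem}

For $d=1$ and equal weights, the bound obtained under \eqref{S} in \cite[Proposition 7.1]{Rio00} controls the $L^2$-norm of the supremum up to a factor $\log n$, which is too large to give tightness.

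The sequential empirical process is
\[
\BB_n(s,\bu)=\frac1{\sqrt n}\sum_{j=1}^{\fl{ns}}Z_j(\bu),\qquad (s,\bu)\in[0,1]^{d+1}.
\]
Pseudo-observations $\widehat\bU_j$ have components $\widehat U_{j,i}=n^{-1}\sum_{j'=1}^n\one\{X_{j',i}\le X_{j,i}\}$, and the empirical copula $\widehat C_n$ is their empirical distribution function. Let $\widehat C_{h:h'}$ be the empirical copula computed in the same way from $\bX_h,\dots,\bX_{h'}$ alone. Following \cite{BK16}, for $(s,t)\in\mathbb T=\{(s,t):0\le s\le t\le1\}$ we put
\[
\GG_n(s,t,\bu)=\frac{\fl{nt}-\fl{ns}}{\sqrt n}\big\{\widehat C_{\fl{ns}+1:\fl{nt}}(\bu)-C(\bu)\big\},
\]
with value $0$ if the subsample is empty. Thus $\GG_n(0,1,\cdot)=\sqrt n(\widehat C_n-C)$. For this process we need the smoothness condition of Segers \cite{Seg12}:
\begin{equation}\label{D}
D_iC \text{ exists and is continuous on }\{\bu\in[0,1]^d:0<u_i<1\},\quad i=1,\dots,d. \tag{D}
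\end{equation}
Set $D_iC(\bu)=0$ if $u_i\in\{0,1\}$. Let $\bu^{(i)}$ have $i$th coordinate $u_i$ and all other coordinates $1$, and for bounded $\beta:[0,1]^d\to\R$ put
\[
(\cL\beta)(\bu)=\beta(\bu)-\sum_{i=1}^dD_iC(\bu)\beta(\bu^{(i)}).
\]

\begin{theorem}\label{th:clt}
Under \eqref{S}, $\BB_n\weak\BB_C$ in $\ell^\infty([0,1]^{d+1})$, where $\BB_C$ is centered Gaussian with continuous paths and
\[
\Cov(\BB_C(s,\bu),\BB_C(t,\bv))=\min(s,t)\sum_{r\in\Z}\gamma_r(\bu,\bv).
\]
If \eqref{D} holds as well, then
\begin{equation}\label{eq:lin}
\sup_{(s,t)\in\mathbb T}\big\|\GG_n(s,t,\cdot)-\cL\{\BB_n(t,\cdot)-\BB_n(s,\cdot)\}\big\|_\infty\pconv0 ,
\end{equation}
so that $\GG_n\weak\GG_C$ in $\ell^\infty(\mathbb T\times[0,1]^d)$, with $\GG_C(s,t,\cdot)=\cL\{\BB_C(t,\cdot)-\BB_C(s,\cdot)\}$.
\end{theorem}

Condition \eqref{S} is the exact threshold. Counterexamples to the central limit theorem at slow mixing rates are classical, see \cite{DMR94,Bra97}; we include a short construction with prescribed copula.

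\begin{proposition}\label{pr:sharp}
Let $C$ be a copula and let $(a_r)_{r\ge1}$ be positive and nonincreasing with $\sum_ra_r=\infty$. There is a strictly stationary, strongly mixing process with copula $C$ and $\alpha(r)\le a_r$ for all $r\ge1$, for which $\BB_n(1,\bu_0)$ is not bounded in probability at $\bu_0=(1/2,1,\dots,1)$.
\end{proposition}

\subsection{Resampling techniques}

\subsubsection{The multiplier bootstrap}

For each $n$ let $\xi_n=(\xi_{1,n},\dots,\xi_{n,n})$ be any random vector independent of the data. Let $\xi_n',\xi_n^{(1)},\xi_n^{(2)},\dots$ be further copies of it, independent of one another, of $\xi_n$ and of the data. Define
\[
\BB_n^{(m)}(s,\bu)=\frac1{\sqrt n}\sum_{j=1}^{\fl{ns}}\xi^{(m)}_{j,n}Z_j(\bu).
\]
Consider the following conditions.
\begin{itemize}
\item[\bf M1] $n^{-1}\sum_{j=1}^{\fl{ns}}\xi_{j,n}^2\pconv s$ for every $s\in[0,1]$.
\item[\bf M2] $n^{-1}\sum_{j=1}^{n-1}(\xi_{j+1,n}-\xi_{j,n})^2\pconv0$.
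\item[\bf M3] $n^{-1}\sum_{j=1}^n\xi_{j,n}\xi'_{j,n}\pconv0$.
\end{itemize}
Condition M1 fixes the scale, M2 asks that the multipliers vary slowly, and M3 asks that two independent draws be almost orthogonal. The next theorem is the main result of the paper.

\begin{theorem}\label{th:main}
Fix $d\ge1$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] Conditions M1, M2 and M3 hold.
\item[(b)] For every process satisfying \eqref{S} and every $M\ge1$,
\[
(\BB_n,\BB_n^{(1)},\dots,\BB_n^{(M)})\weak(\BB_C,\BB_C^{(1)},\dots,\BB_C^{(M)})
\]
in $\{\ell^\infty([0,1]^{d+1})\}^{M+1}$, where the limit consists of independent copies of $\BB_C$.
\item[(c)] The convergence in (b) holds with $M=2$ for every $1$-dependent stationary process.
\end{enumerate}
\end{theorem}

The processes $\BB_n^{(m)}$ are not observable. Their rank-based versions are
\[
\widehat\BB_n^{(m)}(s,\bu)=\frac1{\sqrt n}\sum_{j=1}^{\fl{ns}}\xi^{(m)}_{j,n}\big[\one\{\widehat\bU_j\le\bu\}-\widehat C_n(\bu)\big].
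\]
As in \cite{Seg12,BR13}, let $\widehat{D_iC}$ be estimators, computed from the data, which are bounded by a constant and satisfy
\begin{equation}\label{E}
\sup_{\bu:\,u_i\in[\delta,1-\delta]}|\widehat{D_iC}(\bu)-D_iC(\bu)|\pconv0\qquad\text{for all }\delta\in(0,1/2),\ i=1,\dots,d. \tag{E}
\end{equation}
By Theorem~\ref{th:clt}, finite differences of $\widehat C_n$ with step $h_n\to0$, $\inf_nh_n\sqrt n>0$, truncated to $[0,1]$, have these properties under \eqref{S} and \eqref{D}. Let $\widehat\cL$ be $\cL$ with $\widehat{D_iC}$ in place of $D_iC$, and put $\widehat\GG_n^{(m)}(s,t,\cdot)=\widehat\cL\{\widehat\BB_n^{(m)}(t,\cdot)-\widehat\BB_n^{(m)}(s,\cdot)\}$.

\begin{theorem}\label{th:rank}
Assume \eqref{S} and M1--M3. Then $\|\widehat\BB_n^{(m)}-\BB_n^{(m)}\|_\infty\pconv0$ for every $m$. If also \eqref{D} and \eqref{E} hold, then for every $M\ge1$,
\[
(\GG_n,\widehat\GG_n^{(1)},\dots,\widehat\GG_n^{(M)})\weak(\GG_C,\GG_C^{(1)},\dots,\GG_C^{(M)})
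\]
in $\{\ell^\infty(\mathbb T\times[0,1]^d)\}^{M+1}$, where the limit consists of independent copies of $\GG_C$.
\end{theorem}

\begin{remark}\label{re:cond}
Realize the data and the multiplier vectors as coordinates of a product space. Suppose that a process converges weakly to a tight limit $\mathbb H$. By \cite[Lemma 3.1]{BK19}, the process and two of its replicates converge jointly to independent copies of $\mathbb H$ if and only if the replicate $\mathbb H_n^{(1)}$ is asymptotically measurable and
\[
\sup_f\big|\EE_\xi f(\mathbb H^{(1)}_n)-\EE f(\mathbb H)\big|\to0\quad\text{in outer probability}.
\]
Here $\EE_\xi$ integrates over the multipliers, and $f$ ranges over the functions bounded by $1$ with Lipschitz constant at most $1$. So Theorems~\ref{th:main} and~\ref{th:rank} also hold in the conditional form used in \cite{BR13}. The multipliers of that paper correspond to $1+\xi_{j,n}$. Its bootstrap processes are $\widehat\BB_n^{(1)}(1,\cdot)$ and $\widehat\GG_n^{(1)}(0,1,\cdot)$ divided by $1+n^{-1}\sum_j\xi^{(1)}_{j,n}$, and this divisor tends to $1$ by Lemma~\ref{le:mult}.
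\end{remark}

\begin{example}[Tapered block multipliers]\label{ex:tap}
Let $(\xi_{j,n})_{j\in\Z}$ be stationary and $\ell_n$-dependent, with mean $0$, variance $1$ and autocorrelation $\rho_n$. Suppose that $\{\xi_{0,n}^2\}_n$ is uniformly integrable, that $\ell_n=o(n)$ and that $\rho_n(1)\to1$. The average of the variables $\xi_{j,n}^2\one\{|\xi_{j,n}|\le R\}$ has variance at most $R^4(2\ell_n+1)/n$, and the remainder has uniformly small mean for large $R$. This gives M1. The statistic in M2 has mean $2(1-1/n)\{1-\rho_n(1)\}$. The one in M3 has second moment $n^{-2}\sum_{j,j'\le n}\rho_n(j-j')^2\le(2\ell_n+1)/n$. Hence M1--M3 hold.

This covers $\rho_n(r)=\varphi(r/\ell_n)$, with $\varphi$ continuous at $0$ and $\varphi(0)=1$, for all $\ell_n\to\infty$ with $\ell_n=o(n)$. Continuity at $0$ is assumed in \cite{BK16} and is implicit in \cite{BR13}. By uniform integrability, M2 and M3 force the two moments just computed to vanish in the limit. So $\rho_n(1)\to1$ is necessary, and for such kernels $\ell_n=o(n)$ is necessary as well.
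\end{example}

\begin{example}[Gaussian multipliers]
Let $(\xi_{j,n})_j$ be centered Gaussian with covariance $\rho_n(r)=e^{-|r|/\ell_n}$, where $\ell_n\to\infty$ and $\ell_n=o(n)$. Since $\Cov(\xi_{0,n}^2,\xi_{r,n}^2)=2\rho_n(r)^2$, the same moment computations give M1--M3, although the dependence range is infinite.
\end{example}

\subsubsection{The block bootstrap}

The method of K\"unsch \cite{Kun89} draws blocks of $\ell_n$ consecutive observations independently and uniformly from the $n-\ell_n+1$ available ones. They are concatenated, and the last one is truncated, to give a sample of size $n$. Let $W_{j,n}$ be the number of times that $\bX_j$ is selected, and let $\widehat C_n^*$ be the empirical copula of the resample.

\begin{corollary}\label{co:block}
If $\ell_n\to\infty$ and $\ell_n=o(n)$, then $\xi_{j,n}=W_{j,n}-1$ satisfies M1--M3. Under \eqref{S} and \eqref{D}, the process $\sqrt n(\widehat C_n-C)$ and any fixed number of replicates $\sqrt n(\widehat C_n^*-\widehat C_n)$ converge jointly to independent copies of $\GG_C(0,1,\cdot)$.
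\end{corollary}

This confirms the expectation, expressed after Theorem 2 of \cite{BR13}, that the block bootstrap needs no faster mixing than the original process. Earlier work on the block bootstrap for empirical processes under strong mixing includes \cite{Buh94,Pel98,Rad98}.

\section{Tests for a constant copula}\label{sec:test}

Suppose that the margins are constant in time and that no change point candidate is given. The tests of \cite{BR13} are based on
\[
\Sb_n(s,\bu)=\frac1{\sqrt n}\sum_{j=1}^{\fl{ns}}\big[\one\{\widehat\bU_j\le\bu\}-\widehat C_n(\bu)\big].
\]
We use the replicates $\widehat\Sb_n^{(m)}(s,\bu)=\widehat\BB_n^{(m)}(s,\bu)-s\widehat\BB_n^{(m)}(1,\bu)$. For the Kolmogorov--Smirnov statistic, the estimated p-value is
\[
\widehat p_n=\frac1M\sum_{m=1}^M\one\{\|\widehat\Sb_n^{(m)}\|_\infty\ge\|\Sb_n\|_\infty\}.
\]
Condition \eqref{D} is not needed here.

\begin{proposition}\label{pr:test}
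Assume M1--M3 and fix $M\ge1$.
\begin{enumerate}
\item[(i)] For a stationary process satisfying \eqref{S}, $(\Sb_n,\widehat\Sb_n^{(1)},\dots,\widehat\Sb_n^{(M)})$ converges weakly to independent copies of $\Sb_C(s,\bu)=\BB_C(s,\bu)-s\BB_C(1,\bu)$. If $\|\Sb_C\|_\infty$ has a continuous distribution function, $\widehat p_n$ is asymptotically uniform on $\{0,1/M,\dots,1\}$.
\item[(ii)] For arbitrary observations independent of the multipliers, $\|\widehat\Sb_n^{(m)}\|_\infty=o_\PP(\sqrt n)$. Hence $\PP(\widehat p_n=0)\to1$ whenever $n^{-1/2}\|\Sb_n\|_\infty$ is bounded away from zero in probability.
\item[(iii)] The last condition holds if the sample consists of finitely many segments, with fixed positive relative lengths, drawn from stationary processes which satisfy \eqref{S}, have common continuous margins and do not all have the same copula.
\end{enumerate}
\end{proposition}

\section{Conclusion}\label{sec:concl}

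Summability of the strong mixing coefficients suffices for the empirical process, the empirical copula process and their multiplier and block bootstraps. It cannot be replaced by a weaker rate, and the conditions on the multipliers are necessary for validity over this class. The results are of first order, and the conditional convergence holds in probability. Almost sure versions, rates of convergence and the choice of the block length in finite samples are not addressed.

\appendix
\section{Proofs}\label{app}

Except in the proofs of the propositions, \eqref{S} is in force. The letter $K$ denotes constants which, unless stated otherwise, depend only on $d$ and $\mathsf A$. We use the standard inequality
\begin{equation}\label{eq:cov}
|\Cov(V,V')|\le4\alpha(r)\|V\|_\infty\|V'\|_\infty
\end{equation}
for real $V$ and $V'$ measurable with respect to $\sigma(\bU_j,j\le h)$ and $\sigma(\bU_j,j\ge h+r)$, where $r\ge0$. Since $\alpha$ is nonincreasing and summable, the function $\eta(x)=\sup_{r\ge x}r\alpha(r)$ satisfies $\eta\le\mathsf A$ and $\eta(x)\to0$ as $x\to\infty$.

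For a function $f$ on a cube, $\omega_\delta(f)=\sup\{|f(x)-f(y)|:\|x-y\|_\infty<\delta\}$. The suprema of the random functions in Sections~\ref{ss:block}--\ref{ss:chain} can be restricted to countable sets by one-sided continuity, so they are measurable.

\subsection{A maximal inequality for blocks}\label{ss:block}

The first lemma is a form of the inequality in \cite{DP82}.

\begin{lemma}\label{le:hilbert}
Let $Y$ be a random vector in $\R^N$, measurable with respect to $\sigma(\bU_j,j\ge h+r)$, with $\|Y\|_2\le L$. If $\cG\subset\sigma(\bU_j,j\le h)$, then $\EE\|\EE(Y|\cG)-\EE Y\|_2\le\kappa L\alpha(r)$, where $\kappa$ is a universal constant.
\end{lemma}

\begin{proof}
Grothendieck's inequality (see \cite{Pis12}) states that there is a universal constant $K_G$ such that, for every real matrix $(c_{ll'})$ and all vectors $x_l,y_{l'}$ in the unit ball of a Euclidean space,
\[
\Big|\sum_{l,l'}c_{ll'}\langle x_l,y_{l'}\rangle\Big|\le K_G\max_{s_l,t_{l'}\in\{-1,1\}}\Big|\sum_{l,l'}c_{ll'}s_lt_{l'}\Big|.
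\]
Let $\zeta$ be the unit vector in the direction of $\EE(Y|\cG)-\EE Y$, or $0$ if that vector vanishes. The expectation to be bounded equals $\EE\langle\zeta,Y\rangle-\langle\EE\zeta,\EE Y\rangle$. By uniform approximation we may suppose in this expression that $\zeta=\sum_lx_l\one_{A_l}$ and $Y=L\sum_{l'}y_{l'}\one_{B_{l'}}$, for finite partitions $(A_l)$ and $(B_{l'})$ in the respective $\sigma$-fields. Take $c_{ll'}=\PP(A_l\cap B_{l'})-\PP(A_l)\PP(B_{l'})$. By \eqref{eq:cov} the maximum over signs is at most $4\alpha(r)$. So $\kappa=4K_G$ works.
\end{proof}

Let $w\in[0,\infty)^n$ be nonzero and let $\mu\ge\|w\|_\infty$. Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_b$, closing an interval as soon as its weight $W_a=\sum_{j\in I_a}w_j$ reaches $\mu$. We call these the \emph{$\mu$-blocks}, and write $v_a=\sum_{j\in I_a}w_j^2$. Then $W_a\le2\mu$ for all $a$. For $a<b$ we have $W_a\ge\mu$, so that $|I_a|\ge\mu/\|w\|_\infty$ and, by Cauchy--Schwarz, $1/|I_a|\le v_a/\mu^2$. Consequently
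\begin{equation}\label{eq:Delta}
\Delta:=\sum_{a<b}\alpha(|I_a|)\le\frac{\|w\|_2^2}{\mu^2}\,\eta\Big(\frac\mu{\|w\|_\infty}\Big).
\end{equation}

\begin{lemma}\label{le:block}
For $a\le b$ let $Y_a=(Y_{a,l})_{l\le N}$ be a measurable function of $(\bU_j)_{j\in I_a}$. Suppose that $\|Y_a\|_\infty\le\theta$, $\|Y_a\|_2\le L$ and $\max_l\sum_a\EE Y_{a,l}^2\le V$, with $\theta,V>0$. Then $\cM(Y):=\max_{h\le b}\|\sum_{a\le h}(Y_a-\EE Y_a)\|_\infty$ satisfies
\[
\EE\cM(Y)\le K\big\{\sqrt{V\log(2N)}+\theta\log(2N)+L\Delta\big\}.
\]
\end{lemma}

\begin{proof}
It suffices to treat odd and even $a$ separately; sums below run over one parity. Let $\cG_a=\sigma(\bU_j,j\le\max I_a)$ for $a\ge1$, and let $\cG_{-1}$ and $\cG_0$ be trivial. Put $P_a=\EE(Y_a|\cG_{a-2})$ and $Q_a=\EE(Y_a^2|\cG_{a-2})$, the square being taken coordinatewise. Since $\|Y_a^2\|_2\le\theta L$, Lemma~\ref{le:hilbert} gives
\begin{equation}\label{eq:pred}
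\sum_a\EE\|P_a-\EE Y_a\|_2\le\kappa L\Delta,\qquad\sum_a\EE\|Q_a-\EE Y_a^2\|_2\le\kappa\theta L\Delta .
\end{equation}
Let $0<\lambda\le1/\theta$. As $e^y\le1+y+y^2$ for $|y|\le1$, the exponential of
\[
H_{h,l}^\pm=\sum_{a\le h}\{\pm\lambda(Y_{a,l}-P_{a,l})-\lambda^2Q_{a,l}\}
\]
is a nonnegative supermartingale along the chosen parity, starting at $1$. So $H=\max_{h\ge0,\,l,\,\pm}H^\pm_{h,l}$ satisfies $\PP(H>x)\le2Ne^{-x}$, whence $\EE H\le1+\log(2N)$. For all $h$ and $l$,
\[
\Big|\sum_{a\le h}(Y_{a,l}-\EE Y_{a,l})\Big|\le\frac H\lambda+\lambda V+\sum_a\|P_a-\EE Y_a\|_2+\lambda\sum_a\|Q_a-\EE Y_a^2\|_2 .
\]
Use \eqref{eq:pred} and choose $\lambda=\min\{1/\theta,\sqrt{\log(2N)/V}\}$.
\end{proof}

\subsection{Partitions adapted to the covariances}

For a Borel set $A\subset[0,1]^d$ let $\tau(A)=\sum_{r\in\Z}|\Cov(\one_A(\bU_0),\one_A(\bU_r))|$. From $2|w_jw_{j'}|\le w_j^2+w_{j'}^2$ we get, for every index set $I$,
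\begin{equation}\label{eq:var}
\Var\Big(\sum_{j\in I}w_j\one_A(\bU_j)\Big)\le\tau(A)\sum_{j\in I}w_j^2 .
\end{equation}

\begin{lemma}\label{le:part}
There are a number $\Lambda\in[1,1+8d\mathsf A]$ and, for each $k\ge0$, a partition of $(0,1]$ into $2^k$ intervals of the form $(x,y]$, called intervals of level $k$, with the following properties. Each interval of level $k$ is the union of two intervals of level $k+1$. If $J$ has level $k$, then its length is at most $\Lambda2^{-k}$, and $\tau(A)\le\Lambda2^{-k}$ for every $i$ and every Borel set $A\subset\{\bv:v_i\in J\}$.
\end{lemma}

\begin{proof}
Let $(A_l)$ and $(B_l)$ be two finite families, each consisting of disjoint Borel sets. Let $s_l$ be the sign of $c_l=\Cov(\one_{A_l}(\bU_0),\one_{B_l}(\bU_r))$, and let $\epsilon_l$ be independent random signs. By \eqref{eq:cov},
\begin{equation}\label{eq:signs}
\sum_l|c_l|=\EE_\epsilon\Cov\Big(\sum_l\epsilon_ls_l\one_{A_l}(\bU_0),\sum_l\epsilon_l\one_{B_l}(\bU_r)\Big)\le4\alpha(|r|).
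\end{equation}
Define $\phi_i(x)$ as the supremum of $\sum_l\tau(A_l)$ over all finite families of disjoint Borel subsets of $\{\bv:v_i\le x\}$. Then $\phi_i$ is nondecreasing, $\phi_i(0)=0$, and $\phi_i(1)\le8\mathsf A$ by \eqref{eq:signs}. Adding one set to a family shows that
\begin{equation}\label{eq:super}
\tau(A)\le\phi_i(y)-\phi_i(x)\qquad\text{if }A\subset\{\bv:x<v_i\le y\}.
\end{equation}

Next, $\phi_i$ is continuous. Let $x<y$, and split disjoint sets $A_l\subset\{v_i\le y\}$ into $A_l'=A_l\cap\{v_i\le x\}$ and $A_l''=A_l\setminus A_l'$. The lag-$r$ covariances of $\one_{A_l}$ and of $\one_{A_l'}$ differ by
\[
\Cov(\one_{A_l''}(\bU_0),\one_{A_l}(\bU_r))+\Cov(\one_{A_l'}(\bU_0),\one_{A_l''}(\bU_r)).
\]
For each of these two terms, the absolute values summed over $l$ are at most $4\alpha(|r|)$ by \eqref{eq:signs}. They are also at most $\sum_l\PP(\bU_0\in A_l'')\le y-x$. Therefore
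\[
\phi_i(y)-\phi_i(x)\le2\sum_{r\in\Z}\min\{4\alpha(|r|),y-x\},
\]
which tends to $0$ with $y-x$.

The function $\Phi(x)=x+\sum_i\phi_i(x)$ is thus continuous and strictly increasing. Put $\Lambda=\Phi(1)$, and take the points $\Phi^{-1}(\Lambda l2^{-k})$, $0\le l\le2^k$, as the endpoints at level $k$. The claims follow from \eqref{eq:super}.
\end{proof}

\subsection{The chaining argument}\label{ss:chain}

We discard the null set on which some $U_{j,i}$ equals an endpoint of an interval of some level. In particular, all $\bU_j$ lie in $(0,1)^d$.

For $x\in(0,1]$ let $J_k(x)$ be the interval of level $k$ containing $x$, and let $\pi_kx$ be its left endpoint. Apply $\pi_k$ to vectors coordinatewise. For a Borel set $A$ write $S^w_h(A)=\sum_{j\le h}w_j\{\one_A(\bU_j)-\PP(\bU_0\in A)\}$. For $p\ge0$ put
\[
A_p(\bu)=\prod_{i=1}^d(0,u_i)\setminus\prod_{i=1}^d(0,\pi_pu_i],\qquad\cE_p=\max_{h\le n}\sup_{\bu\in(0,1]^d}|S_h^w(A_p(\bu))|.
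\]

\begin{lemma}\label{le:chain}
Let $w\in[0,\infty)^n$ satisfy $\|w\|_2\le1$ and $0<\|w\|_\infty\le\mu\le1$. Then, for all $p\ge0$,
\[
\EE\cE_p\le K\Big\{(p+1)\mu+\frac{2^{-p/8}}\mu+\frac1\mu\,\eta\Big(\frac\mu{\|w\|_\infty}\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Use the $\mu$-blocks, and let $B_a(A)=\sum_{j\in I_a}w_j\{\one_A(\bU_j)-\PP(\bU_0\in A)\}$. This is a signed measure of total variation at most $4\mu$, and $\EE B_a(A)=0$.

\emph{Step 1: truncation.} A \emph{slab} of direction $i$ and level $k$ is a set $\{\bv:v_i\in J\}$ with $J$ of level $k$. Write $\Sigma_{i,k}(x)$ for the slab with $J=J_k(x)$. Put $\theta_k=2\Lambda\mu2^{-k/2}$. A slab $\Sigma$ of level $k$ is \emph{heavy} for block $a$ if $B_a(\Sigma)>\theta_k$, and \emph{light} otherwise. Since $W_a\PP(\bU_0\in\Sigma)\le2\mu\Lambda2^{-k}\le\theta_k$ and the weights are nonnegative, every Borel set $A\subset\Sigma$ satisfies $-\theta_k\le B_a(A)\le B_a(\Sigma)+\theta_k$. Hence
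\begin{equation}\label{eq:lh}
|B_a(A)|\le2\theta_k\ \text{ if $\Sigma$ is light},\qquad|B_a(A)|\le2B_a(\Sigma)\ \text{ if $\Sigma$ is heavy}.
\end{equation}
The \emph{ancestors} of a slab of level $k\ge p$ are the slabs of the same direction and of levels $p,\dots,k-1$ which contain it. Call the slab \emph{clean} if it and all its ancestors are light. Call it \emph{critical} if it is heavy and all its ancestors are light.

\emph{Step 2: decomposition.} The interval $(0,x)$ is the disjoint union of the sets $(\pi_{k-1}x,\pi_kx]$, $k\ge1$. Each of them is empty or is an interval of level $k$ contained in $J_{k-1}(x)$. For $\bk\in\{1,2,\dots\}^d$ put $R_\bk(\bu)=\prod_i(\pi_{k_i-1}u_i,\pi_{k_i}u_i]$. Let $\cK_{i,k}$ be the set of those $\bk$ whose largest entry equals $k$ and first occurs at position $i$. Then $|\cK_{i,k}|\le k^{d-1}$, and $A_p(\bu)$ is the disjoint union of the sets $R_\bk(\bu)$ over $i\le d$, $k>p$ and $\bk\in\cK_{i,k}$. For $\bk\in\cK_{i,k}$ we have $R_\bk(\bu)\subset\Sigma_{i,k-1}(u_i)$.

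We introduce two families of random vectors. For $k>p$ and $\bk\in\cK_{i,k}$, the vector $Y_a^\bk$ is indexed by the products $R$ of intervals of levels $k_1,\dots,k_d$, and
\[
Y_a^\bk(R)=B_a(R)\,\one\{\text{the slab of direction $i$ and level $k-1$ containing $R$ is clean for }a\}.
\]
Set also $Y_a^\bk(\emptyset)=0$. For $k\ge p$, the vector $T_a^{i,k}$ is indexed by the slabs $\Sigma$ of direction $i$ and level $k$, and
\[
T_a^{i,k}(\Sigma)=B_a(\Sigma)\,\one\{\Sigma\text{ is critical for }a\}\ge0 .
\]
Define $e_a(\bu)$ by
\begin{equation}\label{eq:dec}
B_a(A_p(\bu))=\sum_{i=1}^d\sum_{k>p}\sum_{\bk\in\cK_{i,k}}Y_a^\bk(R_\bk(\bu))+e_a(\bu).
\end{equation}
The absolute values of the terms in the series sum to at most $4\mu$.

Fix $i$. If none of the slabs $\Sigma_{i,k}(u_i)$, $k\ge p$, is heavy, no rectangle belonging to this $i$ has been dropped in the series. Otherwise exactly one of them is critical, say at level $\sigma$. The dropped rectangles are then those with $k>\sigma$, and they are disjoint subsets of $\Sigma_{i,\sigma}(u_i)$. By \eqref{eq:lh},
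\[
|e_a(\bu)|\le\bar e_a(\bu):=2\sum_{i=1}^d\sum_{k\ge p}T_a^{i,k}(\Sigma_{i,k}(u_i)).
\]
By \eqref{eq:var} and Lemma~\ref{le:part}, every slab $\Sigma$ of direction $i$ and level $k\ge p$ satisfies
\[
\sum_a\EE T_a^{i,k}(\Sigma)\le\frac1{\theta_k}\sum_a\EE B_a(\Sigma)^2\le\frac{\Lambda2^{-k}}{\theta_k}=\frac{2^{-k/2}}{2\mu}.
\]
Now subtract expectations in \eqref{eq:dec}, which leaves the left side unchanged, and use
\[
\Big|\sum_{a\le h}(e_a-\EE e_a)\Big|\le\sum_{a\le b}(\bar e_a-\EE\bar e_a)+2\sum_{a\le b}\EE\bar e_a .
\]
An incomplete block contributes at most $2\mu$ to $|S_h^w(A_p(\bu))|$. We arrive at
\begin{equation}\label{eq:Ep}
\cE_p\le2\mu+\sum_{i=1}^d\sum_{k>p}\sum_{\bk\in\cK_{i,k}}\cM(Y^\bk)+2\sum_{i=1}^d\sum_{k\ge p}\cM(T^{i,k})+\frac{K2^{-p/2}}\mu .
\end{equation}

\emph{Step 3: the individual levels.} Let $k>p$, and let $Y$ be one of the arrays $Y^\bk$ with $\bk\in\cK_{i,k}$, or $T^{i,k}$. It has $N\le2^{dk}$ coordinates. They are indexed by disjoint sets, each contained in a slab of level $k$. Hence $\|Y_a\|_1\le4\mu$, and by \eqref{eq:var} and Lemma~\ref{le:part} we may take $V=\Lambda2^{-k}$ in Lemma~\ref{le:block}. A coordinate vanishes unless its set lies in a light slab of level $k-1$. So \eqref{eq:lh} gives
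\[
\|Y_a\|_\infty\le2\theta_{k-1}\le K\mu2^{-k/2},\qquad\|Y_a\|_2\le(\|Y_a\|_1\|Y_a\|_\infty)^{1/2}\le K\mu2^{-k/4}.
\]
By \eqref{eq:Delta}, $\Delta\le\mathsf A/\mu^2$. Lemma~\ref{le:block} yields
\[
\EE\cM(Y)\le K\big\{\sqrt k\,2^{-k/2}+\mu k2^{-k/2}+2^{-k/4}/\mu\big\}\le Kk2^{-k/4}/\mu .
\]
There are at most $2dk^{d-1}$ such arrays for each $k$. Their total contribution to the expectation of \eqref{eq:Ep} is at most $K\mu^{-1}\sum_{k>p}k^d2^{-k/4}\le K2^{-p/8}/\mu$.

For $T^{i,p}$ take $N=2^p$, $V=\Lambda2^{-p}$ and $\theta=L=4\mu$. Lemma~\ref{le:block} and \eqref{eq:Delta} give
\[
\EE\cM(T^{i,p})\le K\big\{\sqrt{p+1}\,2^{-p/2}+(p+1)\mu+\eta(\mu/\|w\|_\infty)/\mu\big\}.
\]
Inserting these bounds in \eqref{eq:Ep} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}]
Splitting $w$ into its positive and negative parts, we may assume that $w$ is nonnegative and nonzero. A \emph{cell} is the closure of a product of $d$ intervals of level $p$. Let $\bu$ lie in a cell with lower corner $\bg$. Then $S_h^w(\bu)-S_h^w(\bg)$ is a limit of values $S_h^w(A_p(\bu'))$ with $\pi_p\bu'=\bg$. Indeed, take $u_i'=u_i$ if $u_i$ is the right endpoint of the $i$th interval, and let $u_i'\downarrow u_i$ otherwise. Thus
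\begin{equation}\label{eq:cell}
\max_h|S_h^w(\bu)-S_h^w(\bg)|\le\cE_p .
\end{equation}

(i) Normalize so that $\|w\|_2=1$. Apply \eqref{eq:cell} and Lemma~\ref{le:chain} with $p=0$ and $\mu=1$.

(ii) Let $\|w\|_2\le1$. By Lemma~\ref{le:chain} with $\mu=2^{-p/16}$, we can fix $p$ such that $\EE\cE_p\le\eps/12$ whenever $\|w\|_\infty$ is small enough. Let $\delta_0\in(0,1)$ be smaller than the lengths of all intervals of level $p$. Two points at distance less than $\delta_0$ lie in cells with a common point. So \eqref{eq:cell} gives
\[
\Omega_{\delta_0}(w)\le6\cE_p+\sum_\bg\Omega^\bg,\qquad\Omega^\bg=\max\Big\{|S^w_{h'}(\bg)-S^w_h(\bg)|:h\le h',\sum_{h<j\le h'}w_j^2\le\delta_0\Big\},
\]
where $\bg$ runs over the $2^{dp}$ lower corners.

To bound $\Omega^\bg$, suppose that $\|w\|_\infty\le\sqrt{\delta_0}$ and use the $\sqrt{\delta_0}$-blocks, for which $v_a\le W_a^2\le4\delta_0$. Group consecutive blocks into windows, closing a window as soon as its sum of the $v_a$ exceeds $\delta_0$. There are $N\le1+1/\delta_0$ windows, and each has $\sum v_a\le5\delta_0$. Let $Y_a\in\R^N$ have the entry $\sum_{j\in I_a}w_jZ_j(\bg)$ at the window containing block $a$, and zeros elsewhere. An index interval occurring in $\Omega^\bg$ meets at most two windows, so $\Omega^\bg\le3\{\cM(Y)+2\sqrt{\delta_0}\}$. Lemma~\ref{le:block}, with $\theta=L=2\sqrt{\delta_0}$ and $V=5\Lambda\delta_0$, gives
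\[
\EE\,\Omega^\bg\le K\big\{\sqrt{\delta_0}\log(2+2/\delta_0)+\eta(\sqrt{\delta_0}/\|w\|_\infty)/\sqrt{\delta_0}\big\}.
\]
Choose first $\delta_0$ and then $\delta\le\delta_0$ so small that $\EE\cE_p\le\eps/12$ and $\sum_\bg\EE\,\Omega^\bg\le\eps/2$ whenever $\|w\|_\infty\le\delta$. As $\Omega_\delta\le\Omega_{\delta_0}$, the proof is complete.
\end{proof}

\subsection{Weak convergence and the bootstrap}

The next lemma is the blocking argument of \cite{Ibr62}, adapted to weights.

\begin{lemma}\label{le:fidi}
Fix $R>0$. Consider all sums $T=\sum_{j\le n}V_j$ in which $V_j$ is a centered function of $\bU_j$ with $|V_j|\le w_j$, where $\|w\|_2\le R$ and $\|w\|_\infty\le\delta$. Then $\EE e^{\mathrm iT}-e^{-\Var(T)/2}\to0$ as $\delta\to0$, uniformly over these sums and over $n$.
\end{lemma}

\begin{proof}
Here $K$ may depend on $R$. By \eqref{eq:cov}, $\Var(\sum_{j\in I}V_j)\le8\mathsf A\sum_{j\in I}w_j^2$ for every $I$. Fix an integer $q\ge2$, let $\delta\le\mu=q^{-2}$, and form the $\mu$-blocks. For some residue class of $a$ modulo $q$, the sum of the $v_a$ over that class is at most $R^2/q$. Delete those blocks. Let $T_l$ be the sums over the remaining runs of consecutive blocks, and let $T'=\sum_lT_l$. Then
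\[
\EE(T-T')^2\le K/q,\qquad|T_l|\le2/q,\qquad\sum_l\EE T_l^2\le K .
\]
Successive runs are separated by a block $I_a$ with $a<b$. Hence \eqref{eq:cov}, applied to real and imaginary parts for the first bound, gives
\[
\Big|\EE e^{\mathrm iT'}-\prod_l\EE e^{\mathrm iT_l}\Big|\le16\Delta,\qquad\Big|\Var(T')-\sum_l\EE T_l^2\Big|\le K\sum_{r\ge\mu/\delta}\alpha(r).
\]
Both bounds tend to $0$ with $\delta$, the first by \eqref{eq:Delta}. Taylor's formula gives $|\EE e^{\mathrm iT_l}-e^{-\EE T_l^2/2}|\le\EE T_l^2/q$. So the upper limit of the uniform error is at most $Kq^{-1/2}$, and $q$ is arbitrary.
\end{proof}

We now drop the index $n$ from the multipliers.

\begin{lemma}\label{le:mult}
Under M1, the convergence in M1 is uniform in $s$, and $\|\xi\|_\infty=o_\PP(\sqrt n)$. Under M1 and M3, $n^{-1}\langle\xi,z\rangle\pconv0$ for all random vectors $z=z_n$ independent of $\xi$ with $\|z\|_2=O_\PP(\sqrt n)$. Moreover, $\sup_s|n^{-1}\sum_{j\le ns}\xi_j|\pconv0$.
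\end{lemma}

\begin{proof}
Monotone functions which converge pointwise to a continuous function on $[0,1]$ converge uniformly, and their jumps $\xi_j^2/n$ vanish in the limit. This proves the first statement.

Let $E=\{\|\xi\|_2^2\le2n\}$, define $E'$ likewise from $\xi'$, and put $\Gamma=n^{-1}\EE(\xi\xi^\top\one_E)$. By M3 and bounded convergence,
\[
\tr(\Gamma^2)=\EE\big[(n^{-1}\langle\xi,\xi'\rangle)^2\one_E\one_{E'}\big]\to0 .
\]
Therefore
\[
\EE\big[(n^{-1}\langle\xi,z\rangle)^2\one_E\,\big|\,z\big]=n^{-1}z^\top\Gamma z\le n^{-1}\|z\|_2^2\sqrt{\tr(\Gamma^2)}\pconv0 ,
\]
and $\PP(E)\to1$. The last assertion follows for fixed $s$ by taking $z_j=\one\{j\le ns\}$. It is uniform because the increment over $[s,t]$ is at most $(t-s+1/n)^{1/2}\|\xi\|_2/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a)$\Rightarrow$(b). Put $\xi^{(0)}=(1,\dots,1)$ and $\BB_n^{(0)}=\BB_n$. The vector $\xi^{(0)}$ satisfies M1 and M2.

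Fix $m\in\{0,\dots,M\}$ and $\eps>0$, and take $\delta$ from Theorem~\ref{th:max}(ii). Let $w=\xi^{(m)}/\sqrt{2n}$. By Lemma~\ref{le:mult}, the following hold with probability tending to one: $\|w\|_2\le1$, $\|w\|_\infty\le\delta$, and $\sum_{ns<j\le nt}w_j^2\le\delta$ whenever $0\le t-s<\delta$. On this event $\omega_\delta(\BB_n^{(m)})\le\sqrt2\,\Omega_\delta(w)$, and the conditional expectation of the right side given the multipliers is at most $\sqrt2\,\eps$. Thus
\begin{equation}\label{eq:equi}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\PP\{\omega_\delta(\BB_n^{(m)})>x\}=0\qquad\text{for all }x>0 .
\end{equation}

Given the multipliers, the covariance of $\BB_n^{(m)}(s,\bu)$ and $\BB_n^{(m')}(t,\bv)$ is $\sum_r\gamma_r(\bu,\bv)c_{n,r}$, where
\[
c_{n,r}=\frac1n\sum_{j:\ 1\le j\le ns,\ 1\le j+r\le nt}\xi_j^{(m)}\xi_{j+r}^{(m')},\qquad\sup_r|c_{n,r}|\le\frac{\|\xi^{(m)}\|_2\|\xi^{(m')}\|_2}n=O_\PP(1).
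\]
Fix $r$. By M2 and Cauchy--Schwarz, replacing $\xi^{(m')}_{j+r}$ by $\xi_j^{(m')}$ changes $c_{n,r}$ by $o_\PP(1)$. Changing the range to $j\le n\min(s,t)$ affects at most $2|r|$ terms, each of which is $o_\PP(1)$. Hence $c_{n,r}\pconv\min(s,t)\one\{m=m'\}$, by M1 if $m=m'$ and by Lemma~\ref{le:mult} otherwise. Since $\sum_r|\gamma_r(\bu,\bv)|<\infty$, the conditional covariances converge in probability to those of the asserted limit.

Given the multipliers, a linear combination $\sum_lc_l\BB_n^{(m_l)}(s_l,\bu_l)$ is a sum as in Lemma~\ref{le:fidi}, with $w_j=n^{-1/2}\sum_l|c_l||\xi_j^{(m_l)}|$. Here $\|w\|_2$ is bounded by a constant with probability tending to one, and $\|w\|_\infty\pconv0$. So the characteristic functions converge, which gives convergence of the finite-dimensional distributions. Together with \eqref{eq:equi}, this proves weak convergence to a limit with continuous paths \cite[Theorems 1.5.4 and 1.5.7, Addendum 1.5.8]{VW96}. With $M=0$, the argument involves no multipliers and proves the first assertion of Theorem~\ref{th:clt}.

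(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $\bu_0=(1/2,1,\dots,1)$, and first take independent observations. The variables $2Z_j(\bu_0)$ are then independent random signs $\epsilon_j$. The largest jump of $s\mapsto\BB_n^{(1)}(s,\bu_0)$ is $\|\xi^{(1)}\|_\infty/(2\sqrt n)$. As the limit is continuous, $\|\xi\|_\infty=o_\PP(\sqrt n)$. For deterministic $z$, the Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\PP\Big\{\Big(\sum_jz_j\epsilon_j\Big)^2\ge\tfrac12\|z\|_2^2\Big\}\ge\tfrac1{12}.
\end{equation}
So tightness of $\BB_n^{(1)}(1,\bu_0)$ implies $\|\xi\|_2=O_\PP(\sqrt n)$.

Now let $z$ be independent of the data, with $\|z\|_\infty=o_\PP(\sqrt n)$ and $\|z\|_2=O_\PP(\sqrt n)$. Suppose that $n^{-1/2}\sum_jz_jZ_j(\bu_0)\weak N(0,\sigma^2)$, and let $\sigma_n^2$ be the conditional variance of this sum given $z$. By Lemma~\ref{le:fidi}, $\EE e^{-\lambda\sigma_n^2}\to e^{-\lambda\sigma^2}$ for every $\lambda>0$. Taking $\lambda=1$ and $\lambda=2$ gives $\EE(e^{-\sigma_n^2}-e^{-\sigma^2})^2\to0$. Hence $\sigma_n^2\pconv\sigma^2$.

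We use this three times. For independent data and $z_j=\xi_j^{(1)}\one\{j\le ns\}$, it gives M1. For independent data and $z=\xi^{(1)}+\xi^{(2)}$, it gives $n^{-1}\|\xi+\xi'\|_2^2\pconv2$, and hence M3. Finally let $X_{j,i}=N_{j,i}+N_{j+1,i}$, with independent standard normal $N_{j,i}$. At $(\bu_0,\bu_0)$ we have $\gamma_0=1/4$, $\gamma_{\pm1}=\arcsin(1/2)/(2\pi)=1/12$, and $\gamma_r=0$ otherwise. With $z=\xi^{(1)}$ we obtain
\[
\frac1{4n}\sum_{j\le n}\xi_j^2+\frac1{6n}\sum_{j<n}\xi_j\xi_{j+1}\pconv\frac14+\frac16 .
\]
Together with M1 this yields $n^{-1}\sum_{j<n}\xi_j\xi_{j+1}\pconv1$, and M2 follows.
\end{proof}

The passage to ranks follows the lines of \cite{Seg12,BV13,BK16}. We give a deterministic version which tolerates ties. Write $f(\bv-)$ for the limit of $f$ as all coordinates increase strictly to those of $\bv$.

\begin{lemma}\label{le:rank}
Let $Q$ be the distribution function of a finitely supported probability measure on $(0,1)^d$, with margins $Q_i$. Let $\widehat Q(\bu)$ be the mass of $\{\bv:Q_i(v_i)\le u_i\text{ for all }i\}$. For $\rho>0$ put $\beta=\rho(Q-C)$ and $e=\|Q-C\|_\infty$.
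\begin{enumerate}
\item[(i)] For each $\bu$ there is $\bq=\bq(\bu)\in(0,1]^d$ with $\|\bq-\bu\|_\infty\le e$ such that, for $y\in(0,1)$, $Q_i(y)\le u_i$ if and only if $y<q_i$.
\item[(ii)] $\|\rho(\widehat Q-C)\|_\infty\le(d+1)\|\beta\|_\infty$.
\item[(iii)] Under \eqref{D}, if $2e\le\delta<1/2$, then
\[
\|\rho(\widehat Q-C)-\cL\beta\|_\infty\le(2d+1)\omega_\delta(\beta)+d\|\beta\|_\infty\chi_\delta(e),
\]
where $\chi_\delta$ is a nondecreasing function, depending only on $C$ and $\delta$, with $\chi_\delta(e)\to0$ as $e\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_i=\min\{y:Q_i(y)>u_i\}$ if $u_i<1$, and $q_i=1$ otherwise. The equivalence in (i) holds, and $Q_i(q_i-)\le u_i\le Q_i(q_i)$. So $\rho(u_i-q_i)$ lies between $\beta(\bq^{(i)}-)$ and $\beta(\bq^{(i)})$, which proves (i). Furthermore
\[
\rho\{\widehat Q(\bu)-C(\bu)\}=\beta(\bq-)+\rho\{C(\bq)-C(\bu)\},
\]
and (ii) follows because $C$ is $1$-Lipschitz in each coordinate.

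Changing one coordinate at a time, the mean value theorem gives $C(\bq)-C(\bu)=\sum_ic_i(q_i-u_i)$. Here $c_i\in[0,1]$ is a value of $D_iC$ at a point within distance $e$ of $\bu$. The difference in (iii), evaluated at $\bu$, therefore equals
\[
\beta(\bq-)-\beta(\bu)+\sum_ic_i\{\rho(q_i-u_i)+\beta(\bu^{(i)})\}+\sum_i\{D_iC(\bu)-c_i\}\beta(\bu^{(i)}).
\]
Everything except the last sum is bounded by $(d+1)\omega_\delta(\beta)$. If $u_i\notin[\delta,1-\delta]$, then $|\beta(\bu^{(i)})|\le\omega_\delta(\beta)$, because $\beta(\bu^{(i)})$ vanishes for $u_i\in\{0,1\}$. If $u_i\in[\delta,1-\delta]$, use the uniform continuity of $D_iC$ on $\{\delta/2\le u_i\le1-\delta/2\}$.
\end{proof}

Almost surely, the ranks of the $X_{j,i}$ and of the $U_{j,i}$ agree. So if $Q$ is the empirical distribution function of a sample or resample of the $\bU_j$, then $\widehat Q$ is the corresponding empirical copula.

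\begin{proof}[Proof of Theorem~\ref{th:clt}]
Only \eqref{eq:lin} remains to be shown, since $\cL$ is a bounded linear map. Apply Lemma~\ref{le:rank} to $\bU_{\fl{ns}+1},\dots,\bU_{\fl{nt}}$ with $\rho=(\fl{nt}-\fl{ns})/\sqrt n$, so that $\beta=\BB_n(t,\cdot)-\BB_n(s,\cdot)$. Fix $\delta\in(0,1/2)$. For $t-s<\delta$, both terms in \eqref{eq:lin} are bounded by $(d+1)\omega_\delta(\BB_n)$, by part (ii). For $t-s\ge\delta$, we have $e=O_\PP(n^{-1/2})$ uniformly in $(s,t)$, and part (iii) bounds the difference by $2(2d+1)\omega_\delta(\BB_n)+o_\PP(1)$. Conclude by \eqref{eq:equi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
Take $\bq=\bq_n(\bu)$ from Lemma~\ref{le:rank} for the full sample. Then $\sup_\bu\|\bq-\bu\|_\infty\pconv0$, and $\widehat\bU_j\le\bu$ if and only if $U_{j,i}<q_i$ for all $i$. Consequently
\[
\widehat\BB_n^{(m)}(s,\bu)=\BB_n^{(m)}(s,\bq-)-\Big(\frac1n\sum_{j\le ns}\xi_j^{(m)}\Big)\BB_n(1,\bq-).
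\]
The first assertion follows from \eqref{eq:equi} and Lemma~\ref{le:mult}.

Next, $\sup_s\|(\widehat\cL-\cL)\BB_n^{(m)}(s,\cdot)\|_\infty\pconv0$. Indeed, the $i$th term of this difference is $o_\PP(1)$ uniformly over $u_i\in[\delta,1-\delta]$, by \eqref{E}. For the remaining $u_i$ it is at most a constant times $\omega_\delta(\BB_n^{(m)})$, because $\BB_n^{(m)}(s,\bu^{(i)})=0$ for $u_i\in\{0,1\}$. The operators $\widehat\cL$ are uniformly bounded, so
\[
\widehat\GG_n^{(m)}(s,t,\cdot)=\cL\{\BB_n^{(m)}(t,\cdot)-\BB_n^{(m)}(s,\cdot)\}+o_\PP(1)
\]
uniformly. Now use \eqref{eq:lin}, Theorem~\ref{th:main} and the continuous mapping theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:block}]
Write $\ell=\ell_n$ and $k=\fl{n/\ell}$. The truncated block changes the vector of counts by at most $\sqrt\ell$ in Euclidean norm, which does not affect M1--M3. To verify these conditions we may thus let $W_j$ count only the $k$ complete blocks.

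Each $W_j$ is binomial with $k$ trials and success probability at most $\ell/(n-\ell+1)$, so its moments are uniformly bounded. Equality holds for $\ell\le j\le n-\ell+1$. For two such indices with $|j-j'|\ge\ell$, no block contains both. The pair $(W_j,W_{j'})$ then has a trinomial law which does not depend on $j,j'$, and which converges with all moments to that of two independent Poisson variables of mean $1$. The other pairs form a fraction $O(\ell/n)$ of all pairs.

It follows that the first two moments of $n^{-1}\sum_{j\le ns}\xi_j^2$ tend to $s$ and $s^2$, which gives M1. It also follows that $n^{-2}\sum_{j,j'}(\EE\xi_j\xi_{j'})^2\to0$, which gives M3. The difference $|W_{j+1}-W_j|$ is at most the number of drawn blocks which end at $j$ or start at $j+1$. This number is binomial with mean $O(1/\ell)$, which gives M2.

Return to the full counts, which sum to $n$. The empirical distribution function $Q$ of the $m$th resample of the $\bU_j$ satisfies $\sqrt n(Q-C)=\BB_n(1,\cdot)+\BB_n^{(m)}(1,\cdot)$. By Lemma~\ref{le:rank}(iii) and \eqref{eq:equi},
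\[
\sqrt n(\widehat C_n^*-C)=\cL\{\BB_n(1,\cdot)+\BB_n^{(m)}(1,\cdot)\}+o_\PP(1).
\]
Subtract \eqref{eq:lin} at $(s,t)=(0,1)$ and apply Theorem~\ref{th:main}.
\end{proof}

\subsection{Sharpness and the tests}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
By Cauchy's condensation test, $\min(a_r,1/r)$ is not summable either. So we may assume $a_r\le1/r$. Define an integer-valued variable $T\ge1$ by $\PP(T=s)=(a_{s-1}-a_s)/s$ for $s\ge2$, and put the remaining mass, which is at least $1/2$, at $1$. For $r\ge1$,
\[
\EE(T-r)_+\le\sum_{s>r}(a_{s-1}-a_s)=a_r,\qquad\EE T^2\ge\sum_{s\ge2}(s-1)(a_{s-1}-a_s)=\sum_{r\ge1}a_r=\infty .
\]
Let $T_t$ and $\mathbf V_t$, $t\in\Z$, all be independent, with $T_t$ distributed as $T$ and $\mathbf V_t\sim C$. Say that $t$ \emph{covers} $j$ if $t\le j<t+T_t$. Since $\EE T<\infty$, there is almost surely a smallest $t$ covering $j$; call it $\sigma(j)$. The process $\bX_j=\bU_j=\mathbf V_{\sigma(j)}$ is strictly stationary with distribution function $C$.

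The variables $\bU_j$, $j\le0$, depend only on the indices $t\le0$. Unless some $t\le0$ covers $r$, the variables $\bU_j$, $j\ge r$, agree with those built from the indices $t\ge1$ alone, which are independent of the past. The exceptional event has probability at most $\sum_{s\ge r}\PP(T>s)=\EE(T-r)_+$. Hence $\alpha(r)\le a_r$.

Let $E_t$ be the event that no $t'<t$ covers $t$. It is independent of $T_t$, and $\PP(E_t)=\prod_{s\ge1}\PP(T\le s)>0$. On $E_t$ we have $\sigma(j)=t$ for all $j$ covered by $t$. Let $L_{t,n}$ be the number of $j\in\{1,\dots,n\}$ with $\sigma(j)=t$. By the ergodic theorem, for each integer $R$, almost surely
\[
\liminf_n\frac1n\sum_tL_{t,n}^2\ge\lim_n\frac1n\sum_{t=1}^{n-R}T_t^2\one_{E_t}\one\{T_t\le R\}=\PP(E_0)\,\EE(T^2\one\{T\le R\}).
\]
So $n^{-1}\sum_tL_{t,n}^2\to\infty$. Given $(T_t)$, we have $\BB_n(1,\bu_0)=(2\sqrt n)^{-1}\sum_tL_{t,n}\epsilon_t$ with independent random signs $\epsilon_t$. By \eqref{eq:PZ}, $\liminf_n\PP(|\BB_n(1,\bu_0)|>x)\ge1/12$ for every $x$.
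\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:test}]
(i) With $\bq=\bq_n(\bu)$ as in the proof of Theorem~\ref{th:rank},
\[
\Sb_n(s,\bu)=\BB_n(s,\bq-)-\frac{\fl{ns}}n\,\BB_n(1,\bq-).
\]
The joint convergence follows from \eqref{eq:equi} and Theorems~\ref{th:main} and~\ref{th:rank}. The statement on $\widehat p_n$ follows since the rank of one among $M+1$ independent, identically and continuously distributed variables is uniform.

(ii) Write $n^{-1/2}\widehat\BB_n^{(m)}(s,\bu)=n^{-1}\langle\xi^{(m)},z(s,\bu)\rangle$, where
\[
z_j(s,\bu)=\one\{j\le ns\}\big[\one\{\widehat\bU_j\le\bu\}-\widehat C_n(\bu)\big].
\]
Fix $\eps\in(0,1)$. Classify the points $(s,\bu)$ by the integer parts of $\fl{ns}/(\eps n)$ and of $\#\{j:\widehat U_{j,i}\le u_i\}/(\eps n)$, $i=1,\dots,d$. There are at most $(1+1/\eps)^{d+1}$ classes. For each coordinate the index sets involved are nested, so two vectors $z$ from the same class are at Euclidean distance at most $K\sqrt{\eps n}$, with $K$ depending only on $d$. Choose one vector from each class, as a function of the ranks, and apply Lemma~\ref{le:mult} to each of them. By Cauchy--Schwarz and M1,
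\[
n^{-1/2}\|\widehat\BB_n^{(m)}\|_\infty\le K\sqrt\eps+o_\PP(1).
\]
Since $\eps$ is arbitrary, the claim follows.

(iii) Let $C_t$ be the copula at relative time $t$, and put $G(s,\bu)=\int_0^sC_t(\bu)\,dt$. Theorem~\ref{th:max}(i), applied on each segment, shows that $n^{-1}\sum_{j\le ns}\one\{\bU_j\le\bu\}\to G(s,\bu)$ uniformly, in probability. The function $G$ is continuous and $G(1,\cdot)$ is a copula. By Lemma~\ref{le:rank}(i), the same convergence holds with $\widehat\bU_j$ in place of $\bU_j$. Hence $n^{-1/2}\Sb_n(s,\bu)\to G(s,\bu)-sG(1,\bu)$ uniformly, in probability. This limit vanishes identically only if all segments have the same copula.
\end{proof}

\end{document}
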